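\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheoremstyle{dashed}{1em}{1em}{\itshape}{}{\bfseries}{. ---}{0.5em}{}
\theoremstyle{dashed}
\newtheorem{IntroTheorem}{Theorem}
\swapnumbers
\newtheorem{Theorem}[subsection]{Theorem}
\newtheorem{Lemma}[subsection]{Lemma}
\newtheorem{Proposition}[subsection]{Proposition}
\setlist[enumerate,1]{label={\upshape(\roman*)},ref={\upshape(\roman*)}}

\newcommand{\para}[1]{\subsection{#1}\textbf{---}\;}
\newcommand{\parref}[1]{\textbf{\ref{#1}}}
\newcommand{\Dqc}{\mathrm{D}_{\mathrm{qc}}}
\newcommand{\Ku}{\mathrm{Ku}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sB}{\mathcal{B}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sL}{\mathcal{L}}
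\newcommand{\sM}{\mathcal{M}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\sT}{\mathcal{T}}
\newcommand{\sV}{\mathcal{V}}
\newcommand{\sHom}{\mathcal{H}\!\mathit{om}}
\newcommand{\sEnd}{\mathcal{E}\!\mathit{nd}}
\newcommand{\sCoh}{\mathcal{C}\!\mathit{oh}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\coker}{coker}

\title{Kuznetsov components of quadric bundles and moduli of Clifford modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Cheng and Olander proved that the Kuznetsov component of an even-dimensional
quadric bundle of corank at most \(2\) is the twisted derived category of an
algebraic space, provided that the corank \(2\) locus avoids the weakly
associated points of the base and that its canonical double cover splits. We
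give a short proof, over an arbitrary base scheme. The space is constructed as
a moduli space of modules over the even Clifford algebra. The equivalence then
comes from a single tilting lemma, applied once to the quadric bundle and once
to the moduli space, where it reduces to a computation with two \(2 \times 2\)
matrices on a projective line. We also recover the description of the space in
terms of spinor sheaves.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}
Let \(\rho \colon Q \to S\) be a flat family of quadrics of dimension \(n-1\)
over a scheme. Each of the line bundles \(\sO_Q, \ldots, \sO_Q(n-2)\) contributes
a copy of \(\Dqc(S)\) to \(\Dqc(Q)\). What is left over is the \emph{Kuznetsov
component}
\[
\Ku(Q) \coloneqq
\{F \in \Dqc(Q) : R\rho_*F(-i) = 0 \;\text{for}\; 0 \leq i \leq n-2\}.
\]
Building on work of Kapranov \cite{Kapranov}, Kuznetsov described it in
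\cite[Theorem 4.2]{Kuznetsov:Quadrics} by modules over the even Clifford algebra
\(\sB\) of the family. For even-dimensional quadrics with at worst isolated
singularities, \(\sB\) comes from an Azumaya algebra on a double cover of
\(S\), so this description is already geometric. That fails once fibres are
singular along a line. Such fibres were treated by Addington
\cite{Addington:Four} for webs of quadrics, and by Kuznetsov
\cite{Kuznetsov:Lines} and Xie \cite{Xie} for certain quadric surface bundles.
The general result is due to Cheng and Olander.

To state it, write \(S_c \subseteq S\) for the closed locus of fibres of corank
at least \(c\), meaning those whose singular locus has dimension at least
\(c-1\). A quadric of dimension \(2\ell\) and corank \(2\) contains two families
of \((\ell+1)\)-planes. When \(S_3 = \varnothing\), these families form an
\'etale double cover \(\tilde{S}_2 \to S_2\).

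\begin{IntroTheorem}[{\cite[Theorem 1]{CO}}]\label{intro-theorem}
Let \(\rho \colon Q \to S\) be a quadric bundle of relative dimension \(2\ell\)
over any scheme. Suppose that
\begin{enumerate}
\item\label{hyp-corank} \(S_3\) is empty;
\item\label{hyp-associated} no weakly associated point of \(S\) lies in \(S_2\); and
\item\label{hyp-section} \(\tilde{S}_2 \to S_2\) has a section \(\sigma\).
\end{enumerate}
Then there are an algebraic space \(M\), proper over \(S\) and finite of degree
\(2\) over \(S \setminus S_2\), a class \(\beta \in \operatorname{Br}(M)\), and
an \(S\)-linear equivalence \(\Dqc(M,\beta) \simeq \Ku(Q)\).
\end{IntroTheorem}

The purpose of this note is to give a short proof, which is completed in
\parref{main-theorem}. The refinement \cite[Theorem 7.25]{CO}, that \(M\) is the
open subspace of the moduli space of spinor sheaves selected by a section of
\(\tilde{S}_2 \to S_2\), is proved in \parref{spinor-comparison}.

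The original argument takes place on \(Q\). It compares Kuznetsov components
under hyperbolic reduction by mutations, follows spinor sheaves through this
comparison, and constructs their moduli stack by deformation theory. It also
needs two general theorems on Fourier--Mukai transforms with relatively perfect
kernels, one on descent and one on stacks of complexes. None of these steps is
needed if one works with \(\sB\)-modules. We define \(M\) as the moduli space of
\(\sB\)-modules of rank \(2^\ell\) whose largest semisimple quotient, at each
point of \(S_2\), is the half-spin module chosen by \(\sigma\). It carries a
tautological Azumaya algebra \(\sA\), and we prove
\[
\Dqc(M,\sA) \simeq \Dqc(S,\sB) \simeq \Ku(Q).
\]
Both equivalences are given by tilting bundles, so the functors and their
adjoints exist globally and everything can be checked locally on \(S\).
\'Etale locally, the quadratic form is the sum of a hyperbolic form and a binary
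form \(ax^2 + bxy + cy^2\). The modules in question are then pairs of
\(2 \times 2\) matrices, and the Clifford relations say that \(M\) is the zero
scheme of the binary form in \(\PP^1\).

\medskip\noindent\textbf{Earlier work. ---}
The second equivalence is Kuznetsov's theorem, stated in
\cite{Kuznetsov:Quadrics} for bounded derived categories over a smooth base; see
also \cite{ABB}. We need it over any scheme, so we include a proof. The bundle
and the Koszul complex used there come from
\cite{Kapranov, Kuznetsov:Quadrics}; a finite projection to \(\PP^{n-1}\)
replaces the resolution of the diagonal.

The closest precedent for the first equivalence is \cite[\S4]{Xie}, which proves
it for quadric surface bundles with a smooth section, over an integral Noetherian
base of characteristic not \(2\). For such bases, \parref{binary-cohomology} is
proved by a different method in \cite[\S2.3]{Xie}. Related computations appear in
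\cite[\S3]{Kuznetsov:Lines} and \cite[Appendix B]{Addington:Four}. Addington also
describes the two possible fibres of \(M\) over a corank \(2\) point as spaces of
extensions between two spinor sheaves, and this is what our stability condition
encodes. Recovering a small resolution from a noncommutative algebra, as a moduli
space of stable modules in the sense of King \cite{King}, is an idea we take from
Van den Bergh \cite{VdB}: our local model is the Atiyah flop with its tilting
bundle \(\sO \oplus \sO(1)\). What is added here is the observation that this
moduli problem makes sense over any base and does all of the glueing.

\medskip\noindent\textbf{Outline. ---}
The tilting lemma is proved in \S\parref{section-derived} and applied to \(Q\) in
\S\parref{section-clifford}. The local computations are in
\S\parref{section-local}. In \S\parref{section-moduli} we construct \(M\) and
prove Theorem \parref{intro-theorem}. The comparison with spinor sheaves, on which
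nothing earlier depends, is in \S\parref{section-complements}.

\medskip\noindent\textbf{Conventions. ---}
Sheaves on schemes and algebraic spaces are taken on the small \'etale site, and
modules are left modules unless stated otherwise. For a finite locally free
\(\sO_X\)-algebra \(\sA\), we write \(\Dqc(X,\sA)\) for the derived category of
complexes of \(\sA\)-modules with quasi-coherent cohomology. If \(\sA\) is Azumaya
of class \(\beta\), this is \(\Dqc(X,\beta)\); see \parref{gerbe} for the
translation to gerbes. Geometric points are spectra of algebraically closed
fields, and \(\PP\sE\) parameterizes lines in \(\sE\).

\section{Derived categories of sheaves of algebras}\label{section-derived}
This section contains the only categorical argument of the paper: a relative form
of the usual tilting theorem, with no finiteness hypothesis on the base.

\para{Standard facts}\label{facts}
We use the following three results.
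\begin{enumerate}
\item\label{facts.push}
If \(f\) is a quasi-compact and quasi-separated morphism of algebraic spaces, then
\(Rf_*\) preserves \(\Dqc\), and commutes there with direct sums and flat base
change \cite[Theorem 2.6]{HR}.
\item\label{facts.generate}
In a triangulated category with direct sums, a strictly full triangulated
subcategory that is closed under sums and contains a compact generator is the whole
category \cite[09SN]{Stacks}.
\item\label{facts.beilinson}
Let \(R\) be a ring, \(p \colon X \to \PP^r_R\) an affine morphism, and
\(F \in \Dqc(X)\). If \(R\Gamma(X, F \otimes p^*\sO(j)) = 0\) for \(r+1\)
consecutive integers \(j\), then \(F = 0\). Indeed, any \(r+1\) consecutive twists
of \(\sO\) generate \(\Dqc(\PP^r_R)\) by \cite[0A9V]{Stacks}, so \(Rp_*F = 0\), and
\(p\) is affine.
\end{enumerate}

\para{Tilting}\label{tilting-setup}
Let \(f \colon X \to S\) be a quasi-compact and quasi-separated morphism from an
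algebraic space to a scheme. Let \(\sA\) and \(\sB\) be finite locally free algebras
on \(X\) and \(S\), and let \(\sT\) be an \((\sA, f^*\sB)\)-bimodule which is finite
locally free over \(\sA\). The functor
\[
\Phi_\sT(G) \coloneqq \sT \otimes^L_{f^{-1}\sB} f^{-1}G
\quad\text{is left adjoint to}\quad
\Psi_\sT(F) \coloneqq Rf_*\sHom_\sA(\sT,F)
\]
on the derived categories of all \(\sB\)- and \(\sA\)-modules. Both commute with
restriction to open subsets of \(S\). By associativity of tensor products,
\(\Phi_\sT\) is \(S\)-linear: for \(H \in \Dqc(S)\), there is a natural isomorphism
\(\Phi_\sT(G \otimes^L H) \cong \Phi_\sT(G) \otimes^L Lf^*H\).

\begin{Lemma}\label{tilting}
In the setting of \parref{tilting-setup}, let \(\mathcal{G}\) be a vector bundle on
\(X\), possibly zero, and let \(\mathcal{D} \subseteq \Dqc(X,\sA)\) consist of the
objects \(F\) with \(Rf_*(\mathcal{G} \otimes F) = 0\). Assume that
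\begin{enumerate}[label={\upshape(\alph*)},ref={\upshape(\alph*)}]
\item\label{tilting.in} \(\sT\) lies in \(\mathcal{D}\);
\item\label{tilting.end} the natural map \(\sB \to Rf_*\sHom_\sA(\sT,\sT)\) is an
isomorphism; and
\item\label{tilting.gen} every \(F \in \mathcal{D}\) with \(\Psi_\sT(F) = 0\) is zero.
\end{enumerate}
Then \(\Phi_\sT\) and \(\Psi_\sT\) are mutually inverse \(S\)-linear equivalences
between \(\Dqc(S,\sB)\) and \(\mathcal{D}\).
\end{Lemma}

\begin{proof}
By \parref{facts}\ref{facts.push}, applied to the underlying complexes of
\(\sO\)-modules, \(\Psi_\sT\) maps \(\Dqc(X,\sA)\) to \(\Dqc(S,\sB)\) and commutes
with direct sums there, and \(\mathcal{D}\) is closed under direct sums.

We claim that for every \(G \in \Dqc(S,\sB)\), the object \(\Phi_\sT(G)\) lies in
\(\mathcal{D}\) and the unit \(G \to \Psi_\sT\Phi_\sT(G)\) is an isomorphism. The
claim and the hypotheses \ref{tilting.in} and \ref{tilting.end} are local on \(S\),
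so suppose that \(S\) is affine. Then
\(\Hom_\sB(\sB,G[i]) = \Gamma(S,\mathcal{H}^i(G))\), so \(\sB\) is a compact generator
of \(\Dqc(S,\sB)\). The objects satisfying the claim form a triangulated subcategory
closed under sums, and it contains \(\sB\) by \ref{tilting.in} and \ref{tilting.end}.
So the claim follows from \parref{facts}\ref{facts.generate}.

Return to general \(S\), and let \(F \in \mathcal{D}\). The cone of the counit
\(\Phi_\sT\Psi_\sT(F) \to F\) lies in \(\mathcal{D}\), and \(\Psi_\sT\) kills it because
the unit is an isomorphism. It vanishes by \ref{tilting.gen}.
\end{proof}

\section{Clifford algebras and the Kuznetsov component}\label{section-clifford}
Here we prove Kuznetsov's theorem over an arbitrary scheme \(S\). Let \(\sE\) be a
vector bundle of rank \(n+1 \geq 3\), let \(\sL\) be a line bundle, and let
\(q \colon \sE \to \sL\) be a quadratic form which is nonzero at every point. Its polar
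form is \(b_q(v,v') \coloneqq q(v+v') - q(v) - q(v')\). The associated quadric bundle is
the divisor \(\iota \colon Q \to \PP\sE\) defined by \(q\), and we write
\(\pi \colon \PP\sE \to S\) and \(\rho = \pi \circ \iota\). Zariski locally on \(S\), there
is a vector \(e\) such that \(q(e)\) generates \(\sL\): some basis vector, or some sum of
two basis vectors, will do.

\para{Clifford algebras}\label{clifford}
Following \cite{BK}, let \(\sC = \bigoplus_{d \in \mathbf{Z}} \sC_d\) be the graded
algebra generated by \(\sE\) in degree \(1\) over the central subalgebra
\(\bigoplus_{k \in \mathbf{Z}} \sL^{\otimes k}\), with \(\sL\) in degree \(2\), subject to
\(v^2 = q(v)\). The \emph{even Clifford algebra} is \(\sB \coloneqq \sC_0\). Once \(\sL\)
is trivialized, \(\sC_d\) is the even or odd part of the ordinary Clifford algebra,
according to the parity of \(d\). Given a basis of \(\sE\), the products of distinct
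basis vectors in increasing order form a basis of the ordinary Clifford algebra
\cite[IV, \S1]{Knus}.

Let \(\sF_d \subseteq \sC_d\) be locally spanned by products of at most \(d\) vectors.
The monomial basis shows that \(\sF_d\) is a subbundle, that \(\sF_d = 0\) for \(d < 0\),
that \(\sF_0 = \sO_S\), and that \(\sF_d = \sC_d\) for \(d \geq n\).

\para{The tilting bundle}\label{bundle}
Left multiplication by the tautological line \(\sO(-1) \subset \pi^*\sE\) gives maps of
right \(\pi^*\sB\)-modules \(\pi^*\sC_d(d-1) \to \pi^*\sC_{d+1}(d)\) on \(\PP\sE\). Two
successive maps compose to multiplication by the nonzerodivisor \(q\). Each map is
therefore injective with cokernel killed by \(q\), and we may define an
\((\sO_Q,\rho^*\sB)\)-bimodule \(\sT\) by the exact sequence
\begin{equation}\label{eq-resolution}
0 \to \pi^*\sC_{-1}(-2) \to \pi^*\sB(-1) \to \iota_*\sT \to 0.
\end{equation}
The unit of \(\sB\) gives a map \(\eta \colon \sO_Q(-1) \to \sT\).

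\begin{Lemma}\label{projection}
The sheaf \(\sT\) is a vector bundle on \(Q\). For \(F \in \Ku(Q)\), the map \(\eta\)
induces an isomorphism \(R\rho_*\sHom_{\sO_Q}(\sT,F) \cong R\rho_*F(1)\).
\end{Lemma}

\begin{proof}
On \(Q\), the maps of \parref{bundle} form a complex with terms
\(K^d \coloneqq \rho^*\sC_d(d-1)\). It has a subcomplex with terms
\(J^d \coloneqq \rho^*\sF_d(d-1)\). Both are locally contractible. Indeed, work locally on
\(Q\), trivialize \(\sL\), let \(v\) generate \(\sO_Q(-1)\), and choose a linear form
\(\lambda\) on \(\rho^*\sE\) with \(\lambda(v) = 1\). The odd derivation of the tensor
algebra extending \(\lambda\) kills the Clifford relations, so it induces an odd derivation
\(\partial\) of the Clifford algebra. It maps \(\sF_{d+1}\) to \(\sF_d\) and satisfies
\(\partial(v\xi) + v\,\partial(\xi) = \xi\).

It follows that \(\sT = \coker(K^{-1} \to K^0) \cong \ker(K^1 \to K^2)\) is locally a
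direct summand of \(K^1\), hence a vector bundle. Likewise
\(\ker(J^1 \to J^2) \cong J^0 = \sO_Q(-1)\). The quotient complex \(K/J\) is exact and
vanishes in degrees \(\geq n\), so we obtain an exact sequence
\[
0 \to \sO_Q(-1) \xrightarrow{\eta} \sT \to \rho^*(\sC_1/\sF_1) \to
\rho^*(\sC_2/\sF_2)(1) \to \cdots \to \rho^*(\sC_{n-1}/\sF_{n-1})(n-2) \to 0.
\]
For \(F \in \Ku(Q)\), the functor \(R\rho_*\sHom_{\sO_Q}(-,F)\) kills every term to the
right of \(\sT\).
\end{proof}

\begin{Proposition}\label{kuznetsov}
The functor \(\Phi_\sT\) is an \(S\)-linear equivalence \(\Dqc(S,\sB) \to \Ku(Q)\).
\end{Proposition}

\begin{proof}
Apply \parref{tilting} with \(\sA = \sO_Q\) and
\(\mathcal{G} = \bigoplus_{i=0}^{n-2} \sO_Q(-i)\), so that \(\mathcal{D} = \Ku(Q)\). Since
\(R\pi_*\sO(j) = 0\) for \(-n \leq j \leq -1\), the sequence \eqref{eq-resolution} shows that
\(\sT \in \Ku(Q)\), which is \ref{tilting.in}. It also shows that the natural map
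\(\sB \to R\rho_*\sT(1)\) is an isomorphism. This map is the composite
\[
\sB \to R\rho_*\sHom_{\sO_Q}(\sT,\sT) \xrightarrow{\eta^*} R\rho_*\sT(1),
\]
so \ref{tilting.end} follows from \parref{projection}.

For \ref{tilting.gen}, let \(F \in \Ku(Q)\) satisfy \(\Psi_\sT(F) = 0\). By
\parref{projection}, \(R\rho_*F(j) = 0\) for the \(n\) integers \(2-n \leq j \leq 1\). To see
that \(F = 0\), we may assume that \(S\) is affine, that there is a vector \(e\) with \(q(e)\)
generating \(\sL\), and that \(\sE/\sO_S e\) is free. The section of \(\PP\sE\) given by \(e\)
misses \(Q\), so projection from it is an affine morphism \(p \colon Q \to \PP^{n-1}_S\) with
\(p^*\sO(1) = \sO_Q(1)\). Now apply \parref{facts}\ref{facts.beilinson}.
\end{proof}

\section{Local structure of quadric bundles}\label{section-local}
In this section we reduce the study of \(\sB\)-modules to the case of a binary form, and then
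compute. If \(\ell = 0\), then \(\rho\) is finite of degree \(2\) and \(\Ku(Q) = \Dqc(Q)\), so
Theorem \parref{intro-theorem} holds with \(M = Q\). From now on, \(\sE\) has rank \(2\ell+2\)
with \(\ell \geq 1\), the locus \(S_3\) is empty, and \(\sigma\) is a section of
\(\tilde{S}_2 \to S_2\). Put \(m \coloneqq 2^{\ell-1}\).

Ordinary Clifford algebras and their graded modules are graded by \(\mathbf{Z}/2\). Recall from
\cite[IV, \S2]{Knus} that, over any ring, the Clifford algebra of a hyperbolic form with
hyperbolic pairs \((f_1,g_1),\ldots,(f_\ell,g_\ell)\) is \(\End(P)\), where
\[
P = P_0 \oplus P_1 \coloneqq \textstyle\bigwedge\langle g_1,\ldots,g_\ell\rangle,
\]
the \(g_i\) act by multiplication, and the \(f_i\) act by contraction. Both \(P_0\) and \(P_1\)
are free of rank \(m\), and \(P\) is the quotient of \(\End(P)\) by the left ideal generated by
the \(f_i\).

\para{Fibres of corank \texorpdfstring{\(2\)}{2}}\label{corank-two}
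Let \(s = \Spec k\) be a geometric point of \(S\), trivialize \(\sL_s\), and let \(C\) be the
Clifford algebra of \(q_s\). As a set, the singular locus of \(Q_s\) is the projectivization of
\[
K_s \coloneqq \{v \in \sE_s : q(v) = 0 \;\text{and}\; b_q(v,-) = 0\},
\]
so the corank is \(\dim K_s\). An isotropic subspace \(W \subset \sE_s\) of dimension \(r\) gives
a \(\sB_s\)-module
\[
V_W \coloneqq (C/CW)_0,
\]
which has dimension \(2^{2\ell+1-r}\) by the monomial basis.

Suppose that \(s\) lies in \(S_2\). Then \(\sE_s/K_s\) is hyperbolic of dimension \(2\ell\), and
the isotropic subspaces \(W \subset \sE_s\) of dimension \(\ell+2\) are the preimages of its
maximal isotropic subspaces. They form two connected families, with \(W\) and \(W'\) in the same
family exactly when \(\dim W/(W \cap W')\) is even \cite[Chapter III]{Chevalley}. The cover
\(\tilde{S}_2\) is by definition the Stein factorization of the scheme of such subspaces over
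\(S_2\), so \(\sigma(s)\) is one of the two families.

For such a \(W\), the module \(V_W\) has dimension \(m\), and \(\sB_s\) acts on it through the even
Clifford algebra \(\End(P_0) \times \End(P_1)\) of \(\sE_s/K_s\). Thus \(V_W\) is one of the two
\emph{half-spin modules} \(P_0\) and \(P_1\). As \(W\) varies, the \(V_W\) form a vector bundle, on
which the central idempotents act with locally constant rank. Hence the isomorphism class of
\(V_W\) depends only on the family of \(W\), and we may set
\[
\Sigma_s \coloneqq V_W \quad\text{for any \(W\) in the family \(\sigma(s)\).}
\]

\para{Charts}\label{charts}
A \emph{chart} is a morphism \(U = \Spec R \to S\), together with a trivialization of \(\sL_U\) and
a basis \(e_1,e_2,f_1,g_1,\ldots,f_\ell,g_\ell\) of \(\sE_U\), satisfying two conditions. The first
is that
\[
q\Big(xe_1 + ye_2 + \sum\nolimits_i (x_if_i + y_ig_i)\Big) = q'(x,y) + \sum\nolimits_i x_iy_i,
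\quad\text{where}\quad q' = ax^2 + bxy + cy^2
\]
for some \(a,b,c \in R\). The preimage of \(S_2\) in \(U\) is then the set \(\mathrm{V}(a,b,c)\). The
second is that \(\langle e_1,e_2,f_1,\ldots,f_\ell\rangle\) lies in the family \(\sigma(s)\) at every
geometric point \(s\) of this set.

\begin{Lemma}\label{charts-exist}
The scheme \(S\) has an \'etale covering by charts.
\end{Lemma}

\begin{proof}
We may assume that \(S\) is affine and \(\sL\) is trivial. The fibres of \(\rho\) have dimension at
least \(2\), and their singular loci have dimension at most \(1\). So the smooth locus of \(\rho\)
surjects onto \(S\) and has sections \'etale locally. After localizing, we obtain a vector \(f\) with
\(q(f) = 0\) and \(b_q(f,-)\) surjective. Choose \(g\) with \(b_q(f,g) = 1\), and replace it by
\(g - q(g)f\) to arrange that \(q(g) = 0\). Then \(\langle f,g\rangle\) is a hyperbolic plane, so it
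splits off as an orthogonal summand. Its complement has the same spaces \(K_s\), so the argument can be
repeated until the complement has rank \(2\). This gives the first condition.

Over \(Z \coloneqq \mathrm{V}(a,b,c)_{\mathrm{red}}\), the isotropic subbundle
\(\langle e_1,e_2,f_1,\ldots,f_\ell\rangle\) defines a section of \(\tilde{S}_2 \times_{S_2} Z \to Z\).
It agrees with \(\sigma\) on an open and closed subset of \(Z\). Zariski locally on \(U\), this subset is
either all of \(Z\) or empty. In the latter case, exchange \(f_\ell\) and \(g_\ell\).
\end{proof}

The next statement is the only use of hypothesis \ref{hyp-associated} of Theorem \parref{intro-theorem}.

\begin{Lemma}\label{nonzerodivisor}
If no weakly associated point of \(S\) lies in \(S_2\), then on every \'etale chart \(q'\) is a
nonzerodivisor in \(R[x,y]\).
\end{Lemma}

\begin{proof}
Locally, \(S_2\) is pulled back from the space of all quadratic forms over \(\mathbf{Z}\). The assertion is
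local on \(U\), so we may assume that \(U\) maps to an affine open \(\Spec R_0 \subseteq S\) in which \(S_2\)
is the zero set of an ideal \(I = (h_1,\ldots,h_r)\). No nonzero element of \(R_0\) is killed by \(I\), since
a prime minimal over its annihilator would be a weakly associated point in \(S_2\). That is,
\((h_1,\ldots,h_r) \colon R_0 \to R_0^{\oplus r}\) is injective. By flatness, no nonzero element of \(R\) is
killed by \(I\), and hence none is killed by a power of \(I\). Some power of \(IR\) lies in \((a,b,c)\), so no
nonzero element of \(R\) kills \(q'\). By McCoy's theorem \cite{McCoy}, a polynomial that is not killed by any
nonzero constant is a nonzerodivisor.
\end{proof}

\para{Removing the hyperbolic part}\label{morita}
Fix a chart \(U\) for the rest of this section. Let \(C\) and \(C'\) be the Clifford algebras over \(R\) of \(q\)
and of its restriction \(q'\) to \(E' \coloneqq \langle e_1,e_2\rangle\). Let \(\epsilon\) act on \(P_i\) by
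\((-1)^i\). For \(h\) in the hyperbolic summand and \(e \in E'\), the element \(h \otimes 1 + \epsilon \otimes e\)
of the ordinary tensor product \(\End(P) \otimes C'\) squares to \(q(h+e)\). This gives a graded homomorphism
\(C \to \End(P) \otimes C'\). Its image contains \(\End(P) \otimes 1\), hence also \(1 \otimes E'\). So it is
surjective, and it is bijective because both sides are free of the same rank. Taking even parts,
\begin{equation}\label{eq-blocks}
\sB_U \cong \bigoplus\nolimits_{i,j \in \{0,1\}} \Hom(P_j,P_i) \otimes C'_{i-j} \cong \Mat_m(\Lambda),
\quad\text{where}\quad
\Lambda \coloneqq \begin{pmatrix} C'_0 & C'_1 \\ C'_1 & C'_0 \end{pmatrix}.
\end{equation}
A \(\Lambda\)-module is the same thing as a graded \(C'\)-module. So on any \(U\)-scheme \(T\), the functor
\begin{equation}\label{eq-morita}
N = N_0 \oplus N_1 \longmapsto (P_0 \otimes N_0) \oplus (P_1 \otimes N_1)
\end{equation}
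is an equivalence from graded \(C'_T\)-modules to \(\sB_T\)-modules, compatible with pullback. At a geometric point,
let \(D \subseteq E'\) be isotropic and let \(W = D \oplus \langle f_1,\ldots,f_\ell\rangle\). Then
\(C/CW \cong P \otimes (C'/C'D)\), so \eqref{eq-morita} takes \(C'/C'D\) to \(V_W\).

\para{Binary forms}\label{binary}
Let \(X \subseteq \PP^1_U\) be the zero scheme of \(q'\). We classify the graded \(C'_T\)-modules \(N\) such that
\begin{equation}\label{eq-star}\tag{\(\star\)}
\text{\(N_0\) and \(N_1\) are line bundles on \(T\), and \(e_1N_0 + e_2N_0 = N_1\).}
\end{equation}
After tensoring with \(N_0^\vee\), we have \(N_0 = \sO_T\), and the action is given by matrices
\[
e_1 = \begin{pmatrix} 0 & u \\ y & 0 \end{pmatrix}
\quad\text{and}\quad
e_2 = \begin{pmatrix} 0 & w \\ -x & 0 \end{pmatrix},
\]
where \(u\) and \(w\) are sections of \(N_1^\vee\), and \(x\) and \(y\) are sections generating \(N_1\). The triple
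\((N_1,x,y)\), up to isomorphism, is the same as a \(U\)-morphism \(h \colon T \to \PP^1_U\). The Clifford relations
\(e_1^2 = a\), \(e_1e_2 + e_2e_1 = b\), and \(e_2^2 = c\) read
\[
uy = a, \qquad wy - ux = b, \qquad -wx = c.
\]
Solving the first two where \(y\) is invertible, and the last two where \(x\) is invertible, gives
\begin{equation}\label{eq-uw}
(u,w) = \Big(\frac{a}{y},\; \frac{ax+by}{y^2}\Big)
\qquad\text{and}\qquad
(u,w) = \Big(-\frac{bx+cy}{x^2},\; -\frac{c}{x}\Big),
\end{equation}
respectively. In both cases the remaining relation becomes \(q'(x,y) = 0\). So \(u\) and \(w\) exist if and only if
\(h\) factors through \(X\), and then they are unique.

In particular, \(\sN \coloneqq \sO_X \oplus \sO_X(1)\) is a graded \(C'_X\)-module satisfying \eqref{eq-star}, and every
\(N\) satisfying \eqref{eq-star} is a line bundle twist of \(h^*\sN\) for a unique \(U\)-morphism \(h \colon T \to X\).
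A graded endomorphism of \(N\) is a pair of scalars, and these are equal because \(N_0\) generates \(N_1\). Let
\[
\sV \coloneqq (P_0 \otimes \sO_X) \oplus (P_1 \otimes \sO_X(1))
\]
be the \(\sB_X\)-module corresponding to \(\sN\) under \eqref{eq-morita}.

\begin{Lemma}\label{binary-cohomology}
If \(q'\) is a nonzerodivisor, then the action map \(\Gamma(U,\sB_U) \to R\Gamma(X,\sEnd_{\sO_X}(\sV))\) is an isomorphism.
\end{Lemma}

\begin{proof}
By \eqref{eq-blocks}, it is enough to show that the four maps
\[
C'_{i-j} \to R\Gamma(X,\sHom(\sN_j,\sN_i)) = R\Gamma(X,\sO_X(i-j)), \qquad i,j \in \{0,1\},
\]
are isomorphisms. By hypothesis, \(q'\) gives a resolution \(0 \to \sO(d-2) \to \sO(d) \to \sO_X(d) \to 0\) on \(\PP^1_U\). For
\(d \in \{-1,0,1\}\), it shows that \(\sO_X(d)\) has no higher cohomology and that
\[
0 \to \mathrm{H}^0(\PP^1_U,\sO(d)) \to \mathrm{H}^0(X,\sO_X(d)) \xrightarrow{\delta} \mathrm{H}^1(\PP^1_U,\sO(d-2)) \to 0
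\]
is exact. To compute \(\delta\), lift a section over the two standard open sets, subtract, and divide by \(q'\). The lifts in
\eqref{eq-uw} give
\[
\delta(u) = \frac{1}{x^2y}, \qquad \delta(w) = \frac{1}{xy^2}, \qquad \delta(xu) = \frac{1}{xy}.
\]
These are the standard bases of \(\mathrm{H}^1(\PP^1_U,\sO(-3))\) and \(\mathrm{H}^1(\PP^1_U,\sO(-2))\). Therefore
\(\mathrm{H}^0(X,\sO_X(d))\) is free with basis \(\{u,w\}\), \(\{1,-xu\}\), or \(\{y,-x\}\) for \(d = -1\), \(0\), or \(1\). The
first and third are the images of the basis \(\{e_1,e_2\}\) of \(C'_1\). The second is the image of the basis \(\{1,e_1e_2\}\) of
\(C'_0\) acting on \(\sN_0\), and also of the basis \(\{1,e_2e_1\}\) acting on \(\sN_1\).
\end{proof}

\section{Moduli of stable modules}\label{section-moduli}
We now express \eqref{eq-star} without reference to a chart. This glues the schemes \(X\) and the algebras
\(\sEnd_{\sO_X}(\sV)\), and the theorem follows.

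\para{Stable modules}\label{stable}
Let \(T\) be an \(S\)-scheme. Call a \(\sB_T\)-module \(V\) \emph{stable} if it is locally free of rank \(2m\) over \(\sO_T\) and, at
every geometric point \(t\) of \(T\) over \(S_2\), the largest semisimple quotient of \(V_t\) is isomorphic to \(\Sigma_t\). Stable
modules form a stack \(\sM\) over \(S\). Let \(\mu \colon M \to S\) be the fppf sheaf associated with the presheaf of isomorphism
classes of stable modules.

\begin{Lemma}\label{stable-local}
Let \(T\) be a scheme over a chart. The equivalence \eqref{eq-morita} matches the stable \(\sB_T\)-modules with the graded
\(C'_T\)-modules satisfying \eqref{eq-star}.
\end{Lemma}

\begin{proof}
If \(V\) corresponds to \(N\), then \(V \cong N^{\oplus m}\) as \(\sO_T\)-modules. So \(V\) is locally free of rank \(2m\) if and only
if \(N\) is locally free of rank \(2\). Granting this, both conditions can be tested on geometric fibres. Thus we may assume that
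\(T = t = \Spec k\) is a geometric point and that \(\dim N = 2\).

If \(t\) does not lie over \(S_2\), then \(V\) is stable. Some \(e \in E'_t\) has \(q'(e) \neq 0\), and it maps \(N_0\) isomorphically to
\(N_1\). So \eqref{eq-star} holds too.

If \(t\) lies over \(S_2\), then \(C'_t\) is the exterior algebra on \(E'_t\). The largest semisimple quotient of \(N\) is \(N/E'N\), and by
\parref{morita} and the second condition in \parref{charts}, \(\Sigma_t\) corresponds to \(k\) placed in degree \(0\). Stability therefore
means that
\[
\dim (N_0/E'N_1) = 1 \quad\text{and}\quad E'N_0 = N_1.
\]
Since \(\dim N = 2\), the first equation forces both \(N_0\) and \(N_1\) to be nonzero, so stability implies \eqref{eq-star}. Conversely,
assume \eqref{eq-star}. Since \(E'\) acts nilpotently, \(E'N \neq N\). So \(E'N_1 = 0\) and \(V\) is stable.
\end{proof}

\begin{Proposition}\label{moduli}
The sheaf \(M\) is an algebraic space. The morphism \(\mu\) is proper, and it is finite locally free of degree \(2\) over \(S \setminus S_2\).
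There are an Azumaya algebra \(\sA\) on \(M\) and a homomorphism \(\mu^*\sB \to \sA\) such that, over the members \(U\) of an \'etale covering of
\(S\) by charts, \(M \times_S U = X\) and \(\mu^*\sB \to \sA\) is the action map \(\sB_X \to \sEnd_{\sO_X}(\sV)\).
\end{Proposition}

\begin{proof}
Let \(T\) be a scheme over a chart \(U\). By \parref{stable-local} and \parref{binary}, the stable modules on \(T\) are the line bundle twists of
\(h^*\sV\), where \(h \colon T \to X\) is uniquely determined, and their endomorphisms are scalars. Line bundles are locally trivial, so
\(M \times_S U = X\).

Let \(S' \to S\) be the disjoint union of an \'etale covering by charts, as in \parref{charts-exist}. Then \(Y \coloneqq M \times_S S'\) is the disjoint
union of the corresponding schemes \(X\). The sheaf \(M\) is the quotient of \(Y\) by the \'etale equivalence relation \(Y \times_M Y = Y \times_S S'\), so it
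is an algebraic space \cite[02WW]{Stacks}. The stated properties of \(\mu\) are \'etale local on \(S\). They hold for \(X \to U\), because \(X\) is closed in
\(\PP^1_U\) and is a relative divisor of degree \(2\) away from \(\mathrm{V}(a,b,c)\).

The two pullbacks of \(\sV\) to \(Y \times_M Y\) define the same point of \(M\). They are therefore locally isomorphic as \(\sB\)-modules, by isomorphisms which
are unique up to scalars. Scalars act trivially by conjugation, so these induce a canonical isomorphism between the two pullbacks of \(\sEnd_{\sO_Y}(\sV)\),
compatible with the maps from \(\sB\). The same uniqueness gives the cocycle condition. Hence \(\sB_Y \to \sEnd_{\sO_Y}(\sV)\) descends to \(M\).
\end{proof}

We can now prove Theorem \parref{intro-theorem}, with \(\beta\) the class of \(\sA\).

\begin{Theorem}\label{main-theorem}
Assume in addition that no weakly associated point of \(S\) lies in \(S_2\). Then the functors
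\[
\Dqc(M,\sA) \xrightarrow{\;R\mu_*\;} \Dqc(S,\sB) \xrightarrow{\;\Phi_\sT\;} \Ku(Q)
\]
are \(S\)-linear equivalences.
\end{Theorem}

\begin{proof}
The second functor is an equivalence by \parref{kuznetsov}. For the first, apply \parref{tilting} to \(\mu\), with \(\mathcal{G} = 0\) and with \(\sA\) itself as
the \((\sA,\mu^*\sB)\)-bimodule. Then \(\mathcal{D} = \Dqc(M,\sA)\) and \(\Psi_\sA = R\mu_*\). Condition \ref{tilting.in} is automatic, and the other two can be
checked over the charts of \parref{moduli}.

Condition \ref{tilting.end} says that \(\sB \to R\mu_*\sA\) is an isomorphism, and this follows from \parref{nonzerodivisor} and \parref{binary-cohomology}. For
\ref{tilting.gen}, suppose that \(R\mu_*F = 0\). Since \(\sA|_X = \sEnd_{\sO_X}(\sV)\), Morita equivalence gives \(F|_X \cong \sV \otimes G\) for some
\(G \in \Dqc(X)\). Then
\[
0 = R\Gamma(X,F|_X) \cong R\Gamma(X,G)^{\oplus m} \oplus R\Gamma(X,G(1))^{\oplus m}.
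\]
Applying \parref{facts}\ref{facts.beilinson} to the closed immersion \(X \to \PP^1_U\) gives \(G = 0\). Hence \(F = 0\).
\end{proof}

\section{Complements on gerbes and spinor sheaves}\label{section-complements}
In this section we match our construction with the one in \cite{CO}.

\para{The gerbe}\label{gerbe}
By the proof of \parref{moduli}, the map \(p \colon \sM \to M\) is a \(\mathbf{G}_m\)-gerbe. Its universal module \(\mathcal{U}\) has weight \(1\) and satisfies
\(\sEnd_{\sO_\sM}(\mathcal{U}) = p^*\sA\). The twisted derived category used in \cite{CO} is the weight \(-1\) part of \(\Dqc(\sM)\), and
\(F \mapsto Rp_*(\mathcal{U} \otimes F)\) identifies it \(S\)-linearly with \(\Dqc(M,\sA)\). Indeed, \(\mathcal{U} \otimes -\) is a Morita equivalence onto the complexes of
\(p^*\sA\)-modules with quasi-coherent cohomology of weight \(0\). The unit and counit of \((p^*,Rp_*)\) can then be tested after forgetting \(\sA\), and \(p^*\) identifies
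\(\Dqc(M)\) with the weight \(0\) part of \(\Dqc(\sM)\) by \cite[\S5]{BS}.

\para{Spinor sheaves}\label{spinors}
Keep the notation of \parref{corank-two}, and let \(W \subset \sE_s\) be isotropic of dimension \(\ell+1\). The spinor sheaves of \cite{Addington:Spinors} are
\[
\sS^W_d \coloneqq \coker\big(I_{d-1} \otimes \sO_{Q_s}(-1) \to I_d \otimes \sO_{Q_s}\big),
\quad\text{where}\quad I \coloneqq C \cdot \det W.
\]
Given a section \(\tau\) of \(\tilde{S}_2 \to S_2\), say that \(W\) has \emph{type \(\tau\)} if either \(s\) is not in \(S_2\), or \(W + K_s\) has dimension \(\ell+2\) and lies in
the family \(\tau(s)\). Let \(\sCoh_{Q/S}\) be the stack of flat, finitely presented families of sheaves on \(Q\). The gerbe of \cite[Theorem 7.25]{CO} is the open substack of
\(\sCoh_{Q/S}\) whose geometric points are the duals \((\sS^W_d)^\vee\), for a fixed \(d\) and for \(W\) of a fixed type. The space there is its coarse moduli space. An open
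substack is determined by its geometric points, so the following shows that each of these gerbes is our \(\sM\) for a suitable \(\sigma\). Together with
\parref{main-theorem} and \parref{gerbe}, this proves the refined statement.

\begin{Proposition}\label{spinor-comparison}
The functor \(\Phi_\sT\) defines an open immersion \(\sM \to \sCoh_{Q/S}\). For any fixed \(d\), the geometric points of its image are the sheaves \((\sS^W_d)^\vee\), where \(W\) has
type \(\sigma\) if \(d\) is odd, and has the opposite type if \(d\) is even.
\end{Proposition}

The first assertion is a relative form of the correspondence between Clifford modules and linear matrix factorizations in \cite{BEH}.

\begin{proof}
\textbf{Step 1: the open immersion.}
Let \(V\) be a \(\sB_T\)-module which is a vector bundle on \(T\). The right \(\sB\)-module \(\sC_{-1}\) is locally free of rank \(1\), generated by \(e^{-1}\) for any vector \(e\) with
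\(q(e)\) invertible. By \eqref{eq-resolution}, \(\iota_*\Phi_\sT(V)\) is therefore the complex of vector bundles
\[
\pi^*(\sC_{-1} \otimes_\sB V)(-2) \to \pi^*V(-1).
\]
This map is part of a matrix factorization of \(q\), so it is injective on each fibre over \(T\). Hence it is injective with \(T\)-flat cokernel \cite[046Y]{Stacks}. So \(\Phi_\sT(V)\)
belongs to \(\sCoh_{Q/S}(T)\), and its formation commutes with base change.

Conversely, let \(F \in \sCoh_{Q/S}(T)\). The complexes \(R\rho_*F(j)\) are perfect and commute with base change, so the condition \(F \in \Ku(Q_T)\) is open and can be tested on fibres. When
it holds, \(\mathrm{H}^i(Q_t,F_t(1-i)) = 0\) for all \(i > 0\). Then \(F_t(1)\) has no higher cohomology by Castelnuovo--Mumford regularity, so \(\Psi_\sT(F) \cong R\rho_*F(1)\) is a vector
bundle. Thus \parref{kuznetsov}, applied over each \(T\), identifies the stack of all modules \(V\) as above with an open substack of \(\sCoh_{Q/S}\). Stability is an open condition on \(V\) by
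\parref{stable-local}.

\textbf{Step 2: stable modules at a geometric point \(s\).}
We claim that these are the \(V_W\) with \(W\) of type \(\sigma\). Lift \(s\) to a chart. The fibre of \(\sN\) at \((x:y)\) is generated by its even part, which is killed by \(v = xe_1 + ye_2\), so it is
\(C'/C'v\) for dimension reasons. By \parref{morita}, the fibre of \(\sV\) is \(V_W\) for \(W = \langle v,f_1,\ldots,f_\ell\rangle\), and this \(W\) has type \(\sigma\). Conversely, let \(W\) have type
\(\sigma\). Away from \(S_2\), the module \(V_W\) is stable because it has dimension \(2m\). Over \(S_2\), choose a basis \(f_1,\ldots,f_\ell\) of a complement to the line \(W \cap K_s\) in \(W\), and complete it
to a chart with \(U = s\) and \(E' = K_s\). Then \(V_W\) is a fibre of \(\sV\), so it is stable.

\textbf{Step 3: duality.}
Put \(Z \coloneqq C/CW\), so that \(I_d \cong Z_{d+\ell+1}\). Make the linear dual \(Z^*\) a \(C\)-module by letting vectors act by their transposes. Filtering \(Z\) by the length of monomials gives the associated
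graded module \(\bigwedge(\sE_s/W)\). Let \(\phi \in Z^*\) be the projection to its top piece. Vectors of \(W\) lower the filtration, so they kill \(\phi\), and \(1 \mapsto \phi\) defines a map \(Z \to Z^*\) of degree
\(\ell+1\). It is an isomorphism because the wedge pairing on \(\bigwedge(\sE_s/W)\) is perfect. Thus \(I_d^* \cong Z_d\), compatibly with Clifford multiplication. The periodic complex of a matrix factorization of \(q\) is
exact on \(Q_s\), so
\begin{align*}
(\sS^W_d)^\vee
&\cong \ker\big(Z_d \otimes \sO_{Q_s} \to Z_{d+1} \otimes \sO_{Q_s}(1)\big) \\
&\cong \coker\big(Z_d \otimes \sO_{Q_s}(-2) \to Z_{d+1} \otimes \sO_{Q_s}(-1)\big)
\cong \Phi_\sT(Z_{d+1}).
\end{align*}
If \(d\) is odd, then \(Z_{d+1} = V_W\), and Step 2 finishes the proof. If \(d\) is even, choose \(e\) with \(q(e) \neq 0\). Right multiplication by \(e\) identifies \(Z_{d+1}\) with \(V_{W'}\), where \(W' = e^{-1}We\) is the
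reflection of \(W\) in \(e\). Over \(S_2\), a reflection fixes \(K_s\) and exchanges the two families, so Step 2 again applies.
\end{proof}

\end{document}
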